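\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,mathrsfs,enumerate,hyperref}
\newtheorem*{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\cA}{\mathscr A}\newcommand{\cB}{\mathscr B}\newcommand{\cD}{\mathscr D}
\newcommand{\cH}{\mathscr H}\newcommand{\cM}{\mathscr M}\newcommand{\cN}{\mathscr N}
\newcommand{\cO}{\mathscr O}\newcommand{\cP}{\mathscr P}\newcommand{\cT}{\mathscr T}
\newcommand{\cV}{\mathscr V}\newcommand{\cX}{\mathscr X}\newcommand{\cY}{\mathscr Y}
\newcommand{\cZ}{\mathscr Z}
\newcommand{\ZZ}{\mathbb Z}\newcommand{\QQ}{\mathbb Q}\newcommand{\PP}{\mathbb P}
\renewcommand{\AA}{\mathbb A}\newcommand{\gm}{\mathbb G_{\rm m}}
\newcommand{\GL}{\mathrm{GL}}\newcommand{\SL}{\mathrm{SL}}\newcommand{\PGL}{\mathrm{PGL}}
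\newcommand{\Sp}{\mathrm{Sp}}\newcommand{\Spin}{\mathrm{Spin}}
\DeclareMathOperator{\CH}{CH}\DeclareMathOperator{\Sym}{Sym}

\begin{document}
\title[The integral Chow ring of $\cM_g$ for $g\le9$]{Special curves\\ and the integral Chow ring of $\cM_g$ for $g\le 9$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that for $2\le g\le 9$ the integral Chow rings of $\cM_g$ and $\cM_{g,1}$ are finitely generated over every field of characteristic zero, and do not grow under extensions of $\overline\QQ$. A key step is a finiteness theorem for the stack of genus one curves with a line bundle of degree at most $8$.
\end{abstract}
\maketitle

\section*{Introduction}

The rational Chow ring of $\cM_g$ is known for $g\le 9$, by work of Mumford, Faber, Izadi, Penev--Vakil and Canning--Larson spanning four decades (see \cite{CL} and its introduction). In this range it is generated by the kappa classes.

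The integral Chow ring has been computed for $g=2$ by Vistoli \cite{Vis} and, very recently, for $g=3$ by Bishop \cite{Bis}. Di Lorenzo, Pernice and Vistoli, who computed that of $\overline\cM_{2,1}$, raise the question of how far such calculations can go \cite{DPV}. The first thing to decide is whether a finite answer exists. The rational theory does not settle this: Totaro \cite{Tot} found finite groups $G$ and fields $k$ for which some $\CH^i(\cB G_k)$ is an infinite torsion group.

We show that a finite answer exists in the whole range of \cite{CL}.

\begin{maintheorem}[\ref{thm:main}]
Let $2\le g\le 9$, let $\cM$ be $\cM_g$ or $\cM_{g,1}$, and let $k$ be a field of characteristic zero.
\begin{enumerate}[\upshape(a)]
\item The ring $\CH^*(\cM_k)$ is a finitely generated module over $\ZZ[\lambda_1,\dots,\lambda_g]$. In particular it has a finite presentation.
\item If $k$ contains $\overline\QQ$, then $\CH^*(\cM_{\overline\QQ})\to\CH^*(\cM_k)$ is an isomorphism.
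\item If $k$ contains $\overline\QQ$, then for every quotient stack $\cY$ of finite type over $k$ the product $\CH_*(\cM_k)\otimes\CH_*(\cY)\to\CH_*(\cM_k\times_k\cY)$ is surjective.
\end{enumerate}
\end{maintheorem}

It follows that for $g\le9$ the polynomials in the kappa classes have finite index in each $\CH^i(\cM_g)$, and that $\CH^i(\cM_g)$ is finite for $i\ge g-1$ (Corollary~\ref{cor:taut}). The substance of the theorem lies in genus $6$ to $9$. It is a finiteness theorem: we do not determine the relations.

The bielliptic curves require the following result, which may be of separate interest.

\begin{maintheorem}[\ref{thm:genus1}]
For $1\le n\le 8$, each integral Chow group of the stack of smooth genus one curves with a line bundle of degree $n$ is finitely generated, over every field of characteristic zero.
\end{maintheorem}

\subsection*{Special curves and strategy of proof}
With rational coefficients, every cycle on the locus of $d$-gonal curves comes from the Hurwitz stack. With integral coefficients this argument breaks down at curves that have several pencils, none of them defined over the ground field. We work one prime at a time, and there are three steps.
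\begin{enumerate}[(1)]
\item We control the classifying stacks of the groups that occur. Most of these groups are not special.
\item We treat bielliptic curves, whose pencils are parametrized by a genus one curve that may have no points. In the hardest case, genus $9$ at the prime $2$, we glue eight points of this curve in pairs, and use the equations of the resulting nodal curve of genus $5$.
\item For the other special curves we bound the number of minimal linear series. When that number is divisible by the prime, we describe the curve by equations that treat these series symmetrically.
\end{enumerate}
The curves that remain are described by Mukai's theorems.

\subsection*{Relations with previous work}
The stratification by gonality, the splitting strata in Hurwitz stacks and the use of Mukai's models follow Canning and Larson \cite{CL}. Chow envelopes and the pushforward of cycles from auxiliary stacks of singular curves are used in \cite{DPV}. Our treatment of classifying stacks is the stratification method of Vezzosi \cite{Vez} and Molina--Vistoli \cite{MV}. The relation between finiteness and properties (b) and (c) is due to Totaro \cite{Tot}. The bounds of Section~\ref{sec:series} are essentially known (see \cite{Mu7,IM,Sag}); we prove them in the form that we need.

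\subsection*{Future prospects}
The proof produces generators, as pushforwards of Chern classes from explicit stacks. Finding the relations would require a way of patching the strata. We do not treat $g\ge10$, where we lack a model that covers all curves of gonality six.

\subsection*{Outline of the paper}
Section~\ref{sec:finite} introduces the finiteness property that we track and carries out step (1). Section~\ref{sec:genus1} is step (2), and Sections~\ref{sec:series} and~\ref{sec:special} are step (3). The pieces are assembled in Section~\ref{sec:final}.

\section*{Notations and conventions}

Fields have characteristic zero. Stacks are quotient stacks of finite type over $\QQ$, and Chow groups are those of \cite{EG}. These ignore nilpotents, so we identify two stacks when their reductions are isomorphic.

We use the following form of Zariski's main theorem. A morphism of smooth Deligne--Mumford stacks, with connected source, that is an equivalence on groupoids of geometric points is an isomorphism.

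We fix a coefficient ring $\Lambda$, which is either $\ZZ_{(p)}$ with $p\in\{2,3,5,7\}$, or $\ZZ[1/210]$. An abelian group $A$ is finitely generated if $A\otimes\Lambda$ is a finitely generated $\Lambda$-module for each of these five rings.

\section{Chow-finite stacks}\label{sec:finite}

In this Section we set up the formal tools, and we apply them to the classifying stacks needed later.

\subsection{Envelopes}

\begin{definition}
A stack $\cX$ is \emph{Chow-finite} if $\CH_i(\cX_k)\otimes\Lambda$ is a finitely generated $\Lambda$-module for every $i$ and every field $k$. A group $G$ is Chow-finite if $\cB G$ is.

A proper representable morphism $\cY\to\cX$ \emph{covers} a point $x\in\cX(k)$ if the fiber $\cY_x$ has a zero-cycle whose degree is invertible in $\Lambda$. It is an \emph{envelope} if it covers every point over every field.
\end{definition}

The pushforward along an envelope is surjective after tensoring with $\Lambda$. Indeed, by the construction of \cite{EG} we may assume that $\cX$ is an algebraic space. Given a subvariety, we take the closure of a zero-cycle of invertible degree in the fiber over its generic point.

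\begin{lemma}\label{lem:basic}\hfill
\begin{enumerate}[\upshape(1)]
\item An open substack of a Chow-finite stack is Chow-finite. So is a stack with a finite stratification by Chow-finite stacks.
\item Affine bundles and Grassmann bundles over a Chow-finite stack are Chow-finite. If $E$ is a vector bundle of positive rank on $\cX$, then $\cX$ is Chow-finite if and only if $E\smallsetminus0$ is.
\item Let $\cX'\to\cX$ be an envelope and $\cZ\subseteq\cX'$ a closed substack. Let $\cY\to\cX$ be proper and representable, and suppose that $\cY\times_\cX\cZ\to\cZ$ is an envelope. If $\cY$ and $\cX'\smallsetminus\cZ$ are Chow-finite, then so is $\cX$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is the localization sequence. The first assertion of (2) follows from homotopy invariance and the Grassmann bundle formula. If $E$ has rank $r$, then
\[\CH_{i+r}(E\smallsetminus0)=\CH_i(\cX)/c_r(E)\CH_{i+r}(\cX),\]
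and the second assertion follows by descending induction on $i$. In (3), the image of $\CH_i(\cZ_k)\otimes\Lambda$ in $\CH_i(\cX_k)\otimes\Lambda$ lies in that of $\CH_i(\cY_k)\otimes\Lambda$. Its cokernel is a quotient of $\CH_i(\cX'_k\smallsetminus\cZ_k)\otimes\Lambda$.
\end{proof}

By (2), Chow-finiteness passes in both directions along a $\gm$-torsor. Hence we may replace a group by the kernel of a surjective character, and we may add or remove a factor $\mu_n$. We may also remove a factor $\GL_n$, which only adds polynomial variables, and divide by the unipotent radical, which does not change the Chow ring.

If $\widetilde\cX\to\cX$ is a $\gm$-gerbe and $\widetilde\cX$ carries a line bundle of weight one, then $\cX$ is the complement of its zero section. Similarly, suppose that the gerbe is banded by an unordered pair of copies of $\gm$, and carries an unordered pair of line bundles of weights $(1,0)$ and $(0,1)$. Then $\cX$ is open in their direct sum. In both cases $\cX$ is Chow-finite if $\widetilde\cX$ is, and we say that we \emph{remove the scalars}.

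\subsection{Classifying stacks}
Call a group \emph{elementary} if its quotient by the unipotent radical is $(\prod_i\GL_{n_i})\rtimes P$, where $P$ is a subgroup of $S_7\times S_2$ acting by permutations of the factors.

\begin{proposition}\label{prop:elementary}
Elementary groups are Chow-finite.
\end{proposition}

\begin{proof}
We use induction on $\sum n_i$. If this sum is positive, the group has finitely many nonzero orbits on $\bigoplus\AA^{n_i}$, according to which components vanish. Their stabilizers are elementary with a smaller sum, so Lemma~\ref{lem:basic} applies.

There remains $P$ itself. Passing to a subgroup of invertible index gives an envelope, so we may assume that $\Lambda=\ZZ_{(p)}$ and that $P$ is a $p$-group. If $p$ is odd, $P$ becomes $\mu_p^r$ over $\QQ(\zeta_p)$, an extension of degree prime to $p$.

If $p=2$, then $P\subseteq D_8\times\mu_2^2$, where $D_8$ is dihedral of order $8$. Hence $P\simeq Q\times\mu_2^r$ with $Q\subseteq D_8$. We are left with $Q=D_8$ and $Q=\ZZ/4$, acting on $\AA^2\smallsetminus0$ by symmetries of the square. The first is a reflection group, so the quotient of its free locus is open in $\AA^2$; the mirrors give two copies of $\gm\times\cB\mu_2$. For the second, the quotient of $\{x^2+y^2\ne0\}$ is a $\gm$-torsor over an open subset of $\PP^1$, and the rest of the quotient is $\gm$ over $\QQ(i)$.
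\end{proof}

\begin{proposition}\label{prop:groups}
The following split groups are Chow-finite:
\begin{enumerate}[\upshape(a)]
\item $\Sp_6$, $\PGL_2$ and $\PGL_2^2\rtimes S_2$;
\item $(\GL_2\times\prod_i\GL_{n_i})/\mu_2$, where $\mu_2$ is central and nontrivial in the first factor;
\item $\GL_6/\mu_2$;
\item $\Spin_{10}$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) These are stabilizers of open orbits in representations of elementary groups. We use $\bigwedge^2V$ for $\GL_6$, then $\Sym^2V^\vee\otimes\det V$ for $\GL_3$, and two copies of the latter for $\GL_3^2\rtimes S_2$.

(b) We use induction on $\sum n_i$, starting from $\GL_2/\mu_2\simeq\PGL_2\times\gm$. A factor in which $\mu_2$ is trivial splits off. Otherwise the group acts on $\operatorname{Hom}(\AA^2,\AA^{n_1})$, with orbits given by the rank. Modulo its unipotent radical, the stabilizer in rank two is of the same type, with $n_1$ replaced by $n_1-2$. In rank one it is $(\gm^2\times\GL_{n_1-1}\times\cdots)/\mu_2$. This is a product of general linear groups, because $\mu_2$ is nontrivial in a factor $\gm$.

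(c) A torsor over a field determines a central simple algebra of degree $6$ and exponent at most $2$. Its index is then at most $2$, so the associated form of $\mathrm{Gr}(2,6)$ has a rational point. Thus the classifying stack of the corresponding parabolic subgroup is an envelope. The Levi factor is $(\GL_2\times\GL_4)/\mu_2$, to which (b) applies.

(d) We use the orbits described in \cite{Igu}. On nonzero half-spinors, $\Spin_{10}$ has two orbits, and the stabilizers have Levi factors $\Spin_7$ and $\SL_5$. On nonzero spinors, $\Spin_7\times\gm$ has two orbits, with Levi factors $G_2\times\mu_2$ and $\GL_3$. Finally, $G_2\times\mu_3$ is the stabilizer of the open orbit of $\GL_7$ on $\bigwedge^3\AA^7$.
\end{proof}

\begin{lemma}\label{lem:hilb}
Let $m\le7$. The stack of pairs $(V,Z)$, where $V$ is a vector space of fixed dimension and $Z\subset\PP(V)$ is curvilinear of length $m$, is Chow-finite. The same holds for $Z\subset\PP(V_1)\times\PP(V_2)$, where $\{V_1,V_2\}$ is an unordered pair of spaces of dimension two. In both cases we may also mark a point of $Z_{\rm red}$, or a point outside $Z$.
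\end{lemma}

\begin{proof}
Forget the embedding, and keep $V$, the abstract scheme $Z$ and the line bundle $L=\cO_Z(1)$. There are finitely many such objects, one for each partition of $m$, and their automorphism groups are elementary. Over each of the corresponding strata, the embeddings form an open substack of the vector bundle $V\otimes H^0(Z,L)$. For $\PP(V_1)\times\PP(V_2)$ we keep two line bundles, which $S_2$ exchanges. A marked point is a component of $Z$, or an additional component, fixed by the permutations.
\end{proof}

\section{Curves of genus one}\label{sec:genus1}

Let $\cP_n$ be the stack of pairs $(C,L)$, where $C$ is a smooth curve of genus one, with no chosen origin, and $L$ is a line bundle of degree $n$. The goal of this Section is the following.

\begin{theorem}\label{thm:genus1}
For $1\le n\le8$ and every $\Lambda$, the stack $\cP_n$ is Chow-finite.
\end{theorem}

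Let $\cD_n$ be the stack of pairs $(C,D)$ with $D$ an effective divisor of degree $n$. It is the complement of the zero section in the vector bundle $H^0(L)$ on $\cP_n$, so it suffices to treat $\cD_n$.

\subsection{Curves with a divisor of small degree}
We define $\cP_{q,n}$ and $\cD_{q,n}$ in the same way, with two line bundles or two divisors, of degrees $q$ and $n$.

\begin{lemma}\label{lem:small}
If $q\le4$ divides $n$, then $\cP_{q,n}$ and $\cD_{q,n}$ are Chow-finite.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:basic}(2) we may pass freely between line bundles and divisors. The substitution $(M,L)\mapsto(M,L\otimes M^{1-n/q})$ reduces us to $n=q$.

The stack $\cD_{1,1}$ is the universal elliptic curve. By the Weierstrass equation $y^2=x^3+ax+b$, its zero section and the complement are open in vector bundles over $\cB\gm$, with coordinates $(a,b)$ and $(a,x,y)$.

In $\cP_{2,2}$, the locus $M\simeq L$ is $\cP_2\times\cB\gm$, and $\cP_2$ is open in a bundle of binary quartics over $\cB(\GL_2\times\gm)$. The complement parametrizes smooth curves of bidegree $(2,2)$, so it is open in a projective bundle over $\cB\GL_2^2$.

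For $q=3,4$ we consider triples $(C,M,D)$. The bundle $M$ embeds $C$ as a plane cubic, or as an intersection of two quadrics. The subscheme $D$ is curvilinear. It imposes independent conditions on cubics, respectively quadrics, because $C$ is projectively normal and $H^1(M^j(-D))=0$ for $j\ge2$. So the stack of triples is open in a Grassmann bundle over an open substack of the stack of Lemma~\ref{lem:hilb}.
\end{proof}

The morphism $\cD_{q,n}\to\cD_n$ is proper and representable, with fiber $\Sym^qC$. The subdivisors of $D$ form a zero-cycle of degree $\binom nq$ on this fiber. Take for $q$ the largest power of $p$ dividing $n$ if $\Lambda=\ZZ_{(p)}$, and $q=1$ otherwise. Then $\binom nq$ is invertible, which proves the Theorem except when
\[(n,p)=(5,5),\quad(7,7),\quad(8,2).\]

In these cases set $q=1,1,4$ respectively. Then $\cD_{q,n}$ covers every $k$-point $(C,D)$ for which $C$ has a line bundle of degree $q$ over $k$. This holds when $D$ is not reduced, since then $\gcd(n,\deg D_{\rm red})$ divides $q$. By Lemma~\ref{lem:basic}(3), it remains to treat $\cX=[\cM_{1,n}/S_n]$.

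\subsection{Degrees five and seven}

\begin{proposition}
For $p=5,7$ and $\Lambda=\ZZ_{(p)}$, the stack $[\cM_{1,p}/S_p]$ is Chow-finite.
\end{proposition}

\begin{proof}
Let $P\subset S_p$ be the group of cyclic shifts, so that $\cX'=[\cM_{1,p}/P]$ is an envelope. To $(C,z_1,\dots,z_p)$ we attach $E=\operatorname{Pic}^0C$ and the nonzero points $q_i=z_{i+1}-z_i$, for $i\in\ZZ/p$. This identifies $\cM_{1,p}$, equivariantly, with an open substack of the stack of elliptic curves with $p$ points of sum zero.

Let $\cZ\subset\cX'$ be the locus where $q_i+q_j=0$ for some $i\ne j$. We claim that at a $k$-point of $\cZ$ the points $z_i$ are rational. Otherwise the Galois group acts through all of $P$, so for some $l\neq0$ we have $q_{i+l}=-q_i$ for all $i$. As $p$ is odd, all the $q_i$ are the same point of order two, and their sum is not zero. This proves the claim. By Lemma~\ref{lem:basic}(3), with $\cY$ the restriction of $\cD_{1,p}$, it suffices to treat $\cX'\smallsetminus\cZ$.

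Write $E$ as $y^2=h(x)$, with $h$ a monic cubic. The coordinates are unique up to the group $H$ of substitutions $(x,y)\mapsto(u^2x+r,u^3y)$. There is a unique function $a(x)y+b(x)$ with divisor of zeros $\sum q_i$, where $a$ is monic of degree $e=(p-3)/2$ and $\deg b\le e+1$. Taking its norm gives
\[a^2h-b^2=R:=\prod_i(x-x_i),\qquad x_i=x(q_i).\]
A common root of $a$ and $R$ would be a root of $b$, and would give $q_i+q_j=0$ for some $i\ne j$. So off $\cZ$ the polynomials $a$ and $R$ are coprime, and we recover $h=(R+b^2)/a^2$ and $y(q_i)=-b(x_i)/a(x_i)$. Thus $\cX'\smallsetminus\cZ$ is open in the quotient by $H\times P$ of
\[T=\{(x_1,\dots,x_p,a,b):\ \gcd(a,R)=1,\ \ b^2\equiv-R \bmod a^2\}.\]
Remembering $b$ only modulo $a^2$ gives a map $T\to T_0$. It is an isomorphism for $p=7$ and an affine line bundle for $p=5$. By Hensel's lemma, $b$ modulo $a^2$ amounts to a square root of $-R$ at each distinct root of $a$. We stratify by the number of these roots.

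If there is one root, we translate it to $0$, so that $b(0)^2=\prod x_i$. Setting $x_i=t_i^2$ and $b(0)=\prod t_i$ gives a finite \'etale cover of this stratum by $[\gm^p/(\gm\times P)]$.

If there are two, we pass to a cover of degree $4$ on which the roots are $0$ and $1$ and the coordinates are fixed. We then set
\[x_i=t_i^2=s_i^2+1,\qquad b(0)=\prod t_i,\qquad b(1)=\prod s_i.\]
The functions $t_i+s_i$ identify the resulting finite \'etale cover with an open substack of $[\AA^p/P]$.

Both covers have degree a power of $2$, so they are envelopes. They are Chow-finite by Proposition~\ref{prop:elementary}.
\end{proof}

\subsection{Degree eight}

\begin{proposition}
For $\Lambda=\ZZ_{(2)}$, the stack $[\cM_{1,8}/S_8]$ is Chow-finite.
\end{proposition}

\begin{proof}
Dividing the eight points into four pairs gives an envelope $\cX'$, of degree $105$. By gluing each pair we regard $\cX'$ as the stack of integral curves $\Gamma$ of arithmetic genus $5$ whose singularities are exactly four nodes. Let $\cZ\subset\cX'$ be the complement of the open locus where $|\omega_\Gamma|$ embeds $\Gamma$ as a complete intersection of three quadrics.

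We claim that at a $k$-point of $\cZ$ the normalization $C$ has a line bundle of degree $4$. If $\omega_\Gamma$ is not very ample, the canonical map has degree two onto a smooth curve of genus zero \cite{Ros}, and we pull back the anticanonical bundle of that curve.

Otherwise $\Gamma\subset\PP^4$ has degree $8$, and it lies on three independent quadrics $Q_1,Q_2,Q_3$ defined over $k$. If $\Gamma$ were a component of their intersection, then by B\'ezout's inequality it would be the only one, and $\Gamma$ would be a complete intersection. So $\Gamma$ lies on a nondegenerate surface $S\subset Q_3$ that is a component of the quartic surface $Q_1\cap Q_2$. As the quadrics are independent, $S$ has degree $3$. It is therefore unique, and defined over $k$. It is a cone over a twisted cubic or a smooth scroll.

If $S$ is a cone, projection from the vertex shows that the multiplicity of $\Gamma$ there is congruent to $8$ modulo $3$. So the vertex is a rational node. If $S$ is a scroll, it is the blow-up of a plane at a point. Then $\Gamma$ comes from a curve of degree $d$ and multiplicity $m$, with $2d-m=8$ and $\binom{d-1}2-\binom m2=5$. Hence $m=2$, and $\Gamma$ has degree $2$ on the exceptional curve, which is defined over $k$. In both cases $C$ has a divisor of degree $2$, and the claim follows.

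By Lemma~\ref{lem:basic}(3), with $\cY$ the restriction of $\cD_{4,8}$, it suffices to treat $\cX'\smallsetminus\cZ$. Here $\Gamma\subset\PP(V)$ is given by a net $\phi\colon W\to\Sym^2V^\vee$. The nodes $v_1,\dots,v_4$ are linearly independent, since the hyperplanes through them form the line $H^0(C,\omega_C)$. For each node there is exactly one $w_i\in\PP(W)$ whose quadric is singular at $v_i$.

Complete the nodes to a basis $v_0,\dots,v_4$, and write $\phi$ as a symmetric matrix with entries in $W^\vee$. The conditions that the pairs $(v_i,w_i)$ impose on $\phi$ are
\[\phi_{ii}=0,\qquad\phi_{ij}(w_i)=0\qquad(1\le i\le4,\ 0\le j\le4).\]
They are linear, and their rank depends only on which of the $w_i$ coincide. Among their solutions, those that define a curve in $\cX'\smallsetminus\cZ$ form an open set.

Fix a pattern of coincidences, with $r$ distinct points $w_i$. The corresponding stratum is open in a vector bundle over the stack of configurations $(V,W,\{(v_i,w_i)\})$ with this pattern. That stack is in turn open in a vector bundle over the classifying stack of $(\GL_5\times\GL_3\times\gm^{4+r})\rtimes P$, for some $P\subseteq S_4$. This group is elementary.
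\end{proof}

This completes the proof of Theorem~\ref{thm:genus1}.

\begin{corollary}\label{cor:biell}
For $2\le g\le9$, the stack of smooth curves of genus $g$ with a bielliptic involution is Chow-finite.
\end{corollary}

\begin{proof}
It is open in the vector bundle $H^0(L^2)$ on $\cP_{g-1}$.
\end{proof}

\section{Linear series on special curves}\label{sec:series}

In this Section $C$ is a smooth curve of genus $g$ over an algebraically closed field, with canonical bundle $K$. We write line bundles additively. If $A$ is a base point free pencil, the kernel of $H^0(A)\otimes H^0(N)\to H^0(N+A)$ is $H^0(N-A)$, so the image has dimension
\begin{equation}\label{eq:trick}
2h^0(N)-h^0(N-A).
\end{equation}
By a \emph{pencil} we mean one whose degree is the gonality of $C$. Distinct pencils satisfy $h^0(A_1+A_2)\ge4$. We call a pencil $A$ \emph{double} if $h^0(2A)\ge4$.

\begin{lemma}\label{lem:tetra}
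Suppose that $7\le g\le9$, and that $C$ has gonality $4$ and is not bielliptic. Then at most one pencil is double. If $g\ge8$ there are at most two pencils. If $g=7$ there are at most three, and if there are exactly two then one is double. Two distinct pencils map $C$ birationally onto a curve in $\PP^1\times\PP^1$.
\end{lemma}

\begin{proof}
Let $A_1,A_2$ be distinct pencils, or the same double pencil, and set $N=A_1+A_2$. By Clifford's theorem $h^0(N)=4$. The map to $\PP^3$ is birational onto its image, since otherwise $C$ would be a double cover of a space quartic, of genus at most one. The image has degree $8$, so it lies on only one quadric, whose rulings cut out $A_1$ and $A_2$.

Let $A_3\ne A_1,A_2$ be a pencil. Then $h^0(N-A_3)\le1$, since otherwise we would get a second quadric. By \eqref{eq:trick} we have $h^0(N+A_3)\ge7$, and Clifford's theorem gives $g=7$ and $A_1+A_2+A_3=K$. This bounds the number of pencils. It also excludes two double pencils $A$ and $B$, for which we would have $2A+B=K=A+2B$.

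Finally, if $g=7$ and $A_1,A_2$ are the only pencils, then the pencil $K-A_1-A_2$ is one of them, say $A_1$. Then $h^0(2A_1)=h^0(K-A_2)=4$.
\end{proof}

The ideal of a subscheme of length $m$ contains a product of $m$ maximal ideals. So if all fibers of a map from $C$ have degree at most $2$, the preimage of such a subscheme has degree at most $2m$. We use this in the next two proofs.

\begin{lemma}\label{lem:nets}
Suppose that $g=8$ or $9$ and that $C$ has no $g^1_4$. Every $g^2_7$ maps $C$ birationally onto a septic with only double points. If $\alpha\ne\beta$ are two $g^2_7$'s, then $g=8$ and $\alpha+\beta=K$.
\end{lemma}

\begin{proof}
A $g^2_6$ would give a singular plane sextic, or a multiple cover of a conic or a cubic, and hence a $g^1_4$. So a $g^2_7$ is complete and base point free. It is birational because $7$ is prime, and a point of multiplicity at least three would give a $g^1_4$.

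Suppose that the kernel of $H^0(\alpha)\otimes H^0(\beta)\to H^0(\alpha+\beta)$ has dimension at least two. We get a $2\times3$ matrix of linear forms on the plane of $\beta$, with independent rows, that annihilates a basis of $H^0(\alpha)$. Neither row is a linear form times a constant vector, so the $2\times2$ minors are not all zero. On $C$ they define the same map as $\alpha$.

If the minors have a common factor, then $\alpha=\beta$. Otherwise they define a subscheme of length $3$, whose preimage in $C$ has degree $14-7>6$. Both cases are impossible, so $h^0(\alpha+\beta)\ge8$. Clifford's theorem gives the conclusion.
\end{proof}

\begin{lemma}\label{lem:penta}
Suppose that $g=9$, and that $C$ has gonality $5$ and no $g^2_7$. Then there are at most three pencils, and at most one is double. Two distinct pencils map $C$ birationally onto a curve with only double points in $\PP^1\times\PP^1$. If $A_1,A_2,A_3$ are distinct pencils, then
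\[h^0(A_1+A_2)=4,\qquad h^0(A_1+A_2-A_3)=0,\qquad h^0(2A_1+A_2)=7,\]
and $A_1+A_2+A_3=K-x$ for a point $x$.
\end{lemma}

\begin{proof}
Let $A_1,A_2$ be distinct pencils, or the same double pencil, and set $N=A_1+A_2$. As $K-N$ is not a $g^2_6$, we have $h^0(N)=4$. The image of $C$ in $\PP^3$ lies on a quadric $Q$ whose rulings cut out $A_1$ and $A_2$. All fibers have degree at most $2$, since otherwise projection would give a $g^2_7$. As $5$ is odd, this proves the assertion about $\PP^1\times\PP^1$.

Let $A_3\ne A_1,A_2$ be a pencil. If $N-A_3$ is effective, then $A_3$ is cut out by the planes through a line $\ell$, whose preimage in $C$ has degree $5$. The line is not on $Q$, because $A_3\neq A_1,A_2$. So $\ell\cap Q$ has length $2$, a contradiction. Now \eqref{eq:trick} gives $h^0(N+A_3)\ge8$, that is, $N+A_3=K-x$.

For a fixed $N$ of degree $10$ there is at most one pencil $A$ with $N+A$ special. Indeed, two of them would give $A+x=A'+x'$, which would be a $g^2_6$. This excludes four pencils. Applied to $N=A+B$, it excludes two double pencils $A$ and $B$. When there are three pencils, it shows that $2A_1+A_2$ is nonspecial.
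\end{proof}

\section{Stacks of special curves}\label{sec:special}

In this Section we show that several stacks of curves with linear series are Chow-finite.

\subsection{Curves with one pencil}
Let $\cH_{d,g}$ be the stack of covers of degree $d$ from a smooth curve of genus $g$ to a smooth conic.

\begin{proposition}\label{prop:hurwitz}
For $2\le d\le5$ and every $g\ge2$, the stack $\cH_{d,g}$ is Chow-finite.
\end{proposition}

\begin{proof}
We use the structure theorems of Casnati and Ekedahl \cite{CE}, in the form of equivalences of stacks given in \cite{LVW}. A cover amounts to a bundle $E$ of rank $d-1$ on the conic, together with a section, subject to an open condition, of
\[E^{2},\qquad\Sym^3E\otimes\det E^\vee,\qquad F^\vee\otimes\Sym^2E,\qquad\textstyle\bigwedge^2F\otimes E\otimes\det E^\vee\]
for $d=2,3,4,5$ respectively. In the last two cases the data include a bundle $F$, of rank $2$ or $5$, and an isomorphism $\det F\simeq(\det E)^{d-3}$.

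We stratify by the splitting types of $E$ and $F$. Each stratum is open in a vector bundle over $\cB G$, where $G$ is the automorphism group of $\PP^1$ together with its bundles. Modulo the unipotent radical, $G$ is $(\SL_2\times\prod\GL_{n_i})/\mu_2$. This is the kernel of a surjective character of a group in Proposition~\ref{prop:groups}(b).
\end{proof}

\subsection{Models with double points}
Let $\cV$ be the stack of maps $\nu\colon C\to S$, with $C$ smooth of genus $g$, that are birational onto a curve $\Gamma$ with at most double points. We consider the following cases, where $\delta=p_a(\Gamma)-g$.
\[
\begin{array}{c|ccc|ccc}
S\text{ is a form of}&\multicolumn{3}{c|}{\PP^2}&\multicolumn{3}{c}{\PP^1\times\PP^1}\\\hline
g&6&8&9&8&9&9\\
\text{degree of }\Gamma&5&7&7&(4,4)&(4,4)&(5,5)\\
\delta&0&7&6&1&0&7
\end{array}
\]
The two rulings of $\PP^1\times\PP^1$ are not ordered. In every case $-K_S\cdot\Gamma-2\delta\ge6$.

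\begin{proposition}\label{prop:double}
In each of these cases $\cV$ is Chow-finite.
\end{proposition}

\begin{proof}
Locally $\Gamma$ has an equation $y^2=x^j$, and its conductor is $(y,x^{\lfloor j/2\rfloor})$. So the conductor defines a curvilinear subscheme $Z$ of length $\delta$, and the equation of $\Gamma$ lies in $I_Z^2$. Completing the square shows that no other curvilinear subscheme of length $\delta$ has this property.

On the blow-up $\widetilde S$ along $Z$, with exceptional divisor $E$, the curve $\Gamma-2E$ is smooth and avoids the singular points, so it is $C$. By adjunction,
\begin{equation}\label{eq:normal}
\deg\cO_C(C)=2g-2-K_S\cdot\Gamma-2\delta>2g.
\end{equation}
Hence $H^1(S,I_Z^2(\Gamma))=H^1(\widetilde S,\cO(C))=0$.

It follows that the stack $\cY$ of such triples $(S,Z,\Gamma)$ is open in a fibration in projective spaces over an open substack of the stack of pairs $(S,Z)$. It is smooth and connected, and the curves $\Gamma-2E$ define a morphism $\cY\to\cV$ that is an equivalence on geometric points. The ramification divisor of $\nu$ has degree at most $\delta$, so the normal sheaf of $\nu$ has no $H^1$ and $\cV$ is smooth. By Zariski's main theorem, $\cY\simeq\cV$.

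For smooth curves of bidegree $(4,4)$, the stack is open in the projective bundle $|-2K_S|$ over $\cB(\PGL_2^2\rtimes S_2)$, and Proposition~\ref{prop:groups} applies.

In the other cases we pass to the gerbe on which $S$ is $\PP(V)$, or $\PP(V_1)\times\PP(V_2)$. It is Chow-finite by Lemma~\ref{lem:hilb}, and it remains to remove the scalars. For $\PP(V)$, the line of equations of $\Gamma$ has weight prime to the weight $3$ of $\det V$. For $\PP(V_1)\times\PP(V_2)$, the line $\det H^0(\cO_Z(1,0))$ has weight $(-\delta,0)$ with $\delta$ odd, while $\det V_1$ has weight $(2,0)$; and symmetrically for $V_2$.
\end{proof}

\subsection{Curves with two nets}
Let $\cN$ be the stack of curves of genus $8$ that have no $g^1_4$, with an unordered pair of distinct $g^2_7$'s.

\begin{proposition}\label{prop:twonets}
The stack $\cN$ is Chow-finite.
\end{proposition}

\begin{proof}
The two nets are residual, by Lemma~\ref{lem:nets}. Ide and Mukai \cite{IM} prove that they embed the curve in $\PP(V_1)\times\PP(V_2)=\PP^2\times\PP^2$ as the complete intersection of divisors of bidegrees $(1,1)$, $(2,1)$ and $(1,2)$.

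The curve determines the first equation up to a scalar, and the other two up to scalars and multiples of the first. So the stack of embedded curves is built from $\cB((\GL_3^2\times\gm^3)\rtimes S_2)$ by taking vector bundles and open substacks. Comparing the last two lines of equations with the first gives line bundles of weights $(1,0)$ and $(0,1)$, and we remove the scalars.
\end{proof}

\subsection{Curves with three pencils}
Let $\cT_7$ and $\cT_9$ be the stacks of curves of genus $7$ as in Lemma~\ref{lem:tetra}, and of genus $9$ as in Lemma~\ref{lem:penta}, with an unordered triple of distinct pencils.

\begin{proposition}\label{prop:three}
For $\Lambda=\ZZ_{(3)}$, the stacks $\cT_7$ and $\cT_9$ are Chow-finite.
\end{proposition}

\begin{proof}
The pencils map $C$ to a form $X$ of $(\PP^1)^3$. The class $c_3(T_X)$ has degree $8$, so choosing a point of $X$ gives an envelope. The automorphism group of the pointed threefold is elementary, and the three divisors through the point give line bundles $\cO(e_i)$, which it permutes. We work on this envelope. All cohomology groups below have constant dimension, so the constructions work in families over reduced bases.

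Let $g=7$. By \eqref{eq:trick} and the proof of Lemma~\ref{lem:tetra}, $H^0(\cO(1,1,1))$ surjects onto $H^0(K)$. So $C$ is embedded, and it lies on a unique surface $S$ of type $(1,1,1)$. This surface is integral, because the pencils are distinct. Now $H^0(\cO_S(2,2,2))$ has dimension $19$, and by Noether's theorem it surjects onto $H^0(2K)$, of dimension $18$. The section in the kernel cuts out a curve of degree $12$, which must be $C$. Hence the envelope is open in a tower of two projective bundles over the classifying stack of an elementary group.

Let $g=9$. By Lemma~\ref{lem:penta}, $H^0(\cO(1,1,1))\simeq H^0(K-x)$. So $C$ is embedded, as it is not trigonal. Three applications of \eqref{eq:trick} show that the restriction maps to $C$ in degrees $(2,1,1)$, $(2,2,1)$ and $(2,2,2)$ have ranks
\[16-4=12,\qquad24-7=17,\qquad34-12=22.\]
By Riemann--Roch they are surjective. Set $F=I_C(2,2,2)$. Among the sheaves $F(-\sum_{i\in J}e_i)$ with $J\subseteq\{1,2,3\}$, the only nonzero cohomology is then
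\[h^0(F)=5,\qquad h^0(F(-e_i))=1,\qquad h^2(F(-1,-1,-1))=1.\]
The Beilinson spectral sequence of $(\PP^1)^3$ gives an exact sequence
\[0\longrightarrow\cA\overset{\phi}\longrightarrow W\otimes\cO\longrightarrow F\longrightarrow0,\]
where $W=H^0(F)$ and $\cA$ is an extension of $\cO(-1,-1,-1)$ by $\bigoplus\cO(-e_i)$. The extension splits, because $H^1(\cO(0,1,1))=0$.

By the Hilbert--Burch theorem, giving $C$ is equivalent to giving $\cA$, $W$, a map $\phi$ subject to an open condition, and an isomorphism $\det W\otimes\det\cA^\vee\simeq\cO(2,2,2)$. So the envelope is open in a vector bundle over the classifying stack of the automorphism group of the pointed threefold together with $\cA$ and $W$. Modulo its unipotent radical this group is $(\gm^7\times\GL_5)\rtimes S_3$, so it is elementary.
\end{proof}

\section{The Chow rings of $\cM_g$ and $\cM_{g,1}$}\label{sec:final}

In this last Section we treat the general curves, excise the special ones, and deduce the main theorem.

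\subsection{General curves}
For $g=7,8,9$, let $G$ be $\Spin_{10}$, $\SL_6$, $\Sp_6$ respectively, with adjoint group $\overline G$. Let $\Sigma\subset\PP(V)$ be the spinor tenfold, the Grassmannian $\mathrm{Gr}(2,6)$, or the Lagrangian Grassmannian $\mathrm{LG}(3,6)$. Let $\cM_g^\circ\subset\cM_g$ be the open locus of curves with no $g^1_4$, no $g^2_7$, or no $g^1_5$ respectively.

Mukai \cite{Mu7,Mu8,Mu9} proves that $\cM_g^\circ$ consists exactly of the transversal linear sections of $\Sigma$ of dimension one, and that the embedding is intrinsic. For $g=7$ it is built from the space of quadrics containing the canonical curve. For $g=8,9$ it is built from the sections of a stable bundle, which is unique up to isomorphism. Consequently every isomorphism between two such sections is induced by a unique element of $\overline G$. By Zariski's main theorem, $\cM_g^\circ$ is open in $[\mathrm{Gr}(g,V)/\overline G]$ (compare \cite{CL}).

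\begin{proposition}\label{prop:mukai}
For $g=7,8,9$, the stack $\cM_g^\circ$ is Chow-finite.
\end{proposition}

\begin{proof}
Let $\widetilde G\subset\GL(V)$ be generated by $G$ and the scalars. For $g=8$ it is $\GL_6/\mu_2$. For $g=7,9$ it has a surjective character with kernel $G$. So $[\mathrm{Gr}(g,V)/\widetilde G]$ is Chow-finite, by Proposition~\ref{prop:groups}. On the locus of transversal sections, the line bundle $H^0(C,\omega_C(-1))$ has weight one, and we remove the scalars.
\end{proof}

\subsection{Excising the special curves}

\begin{proposition}\label{prop:Mg}
For $2\le g\le9$ and every $\Lambda$, the stack $\cM_g$ is Chow-finite.
\end{proposition}

\begin{proof}
We start from $\cX=\cM_g$ and shrink it. By Lemma~\ref{lem:basic}(3), we may remove any closed substack whose points are all covered by a Chow-finite stack that is proper and representable over $\cX$. Note that a Galois invariant geometric point of a fiber is a rational point.

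\emph{Step 1.} We remove the hyperelliptic curves and then, if $g\ge5$, the trigonal curves. Their pencil is unique, so Proposition~\ref{prop:hurwitz} applies. If $g\le5$, the curves that remain are canonical complete intersections. They form an open substack of a tower of Grassmann bundles over $\cB\GL_g$, and we remove the scalars as above.

For $g\ge6$ a bielliptic involution is unique, by the Castelnuovo--Severi inequality. So Corollary~\ref{cor:biell} lets us remove the bielliptic curves.

\emph{Step 2: genus $6$.} We remove the plane quintics, whose $g^2_5$ is unique, by Proposition~\ref{prop:double}. Now $\cH_{4,6}$ is finite over $\cX$, by Mumford's refinement of Martens' theorem \cite[IV.5]{ACGH}. Both stacks are smooth of dimension $15$, so the map is flat, and its degree is $5$. It is an envelope unless $p=5$.

If $p=5$, it still covers the closed locus of curves with fewer than five pencils, which we remove. A curve with five pencils is a quadric section of a unique smooth quintic del Pezzo surface $S$, whose automorphism group is $S_5$ \cite{SB,Mu8}. So what remains is open in the projective bundle $|-2K_S|$ over $\cB S_5$, and it is Chow-finite.

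\emph{Step 3: tetragonal curves of genus $7,8,9$.} Let $\cH$ be the restriction of $\cH_{4,g}$ to $\cX$; it is finite over $\cX$ by Lemma~\ref{lem:tetra}. The curves with a double pencil form a closed substack. This pencil is unique, so we may remove them.

The tangent space to a fiber of $\cH$ at $A$ has dimension $h^0(2A)-3$, so $\cH\to\cX$ is now unramified. Therefore the stack $\cH^{(r)}$ of curves with $r$ distinct unordered pencils is finite over $\cX$. A curve with exactly $r$ pencils is covered by $\cH^{(r)}$, and it is covered by $\cH$ if $r$ is invertible in $\Lambda$.

By Lemma~\ref{lem:tetra}, we only need $\cH^{(2)}$ for $g=8,9$ and $p=2$, and $\cH^{(3)}$ for $g=7$ and $p=3$. These are Chow-finite by Propositions~\ref{prop:double} and~\ref{prop:three}. We remove all tetragonal curves.

\emph{Step 4: plane septics of genus $8,9$.} By Lemma~\ref{lem:nets}, the stack of curves in $\cX$ with a $g^2_7$ is finite over $\cX$ and open in the stack $\cV$ of Proposition~\ref{prop:double}. If $g=9$ the net is unique, and we remove the image. If $g=8$ we first remove the closed locus of curves with a net satisfying $2\alpha=K$, which is then their only net. After this $\cN$ is finite over $\cX$, and Proposition~\ref{prop:twonets} lets us remove the other curves with a $g^2_7$.

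\emph{Step 5: pentagonal curves of genus $9$.} We repeat Step 3 with $\cH_{5,9}$ and Lemma~\ref{lem:penta}. We need $\cH^{(2)}$ for $p=2$ and $\cH^{(3)}$ for $p=3$. These are again Chow-finite by Propositions~\ref{prop:double} and~\ref{prop:three}.

For $g=7,8,9$ we are left with $\cM_g^\circ$, and Proposition~\ref{prop:mukai} concludes the proof.
\end{proof}

\subsection{The universal curve}

\begin{proposition}\label{prop:Mg1}
For $2\le g\le9$ and every $\Lambda$, the stack $\cM_{g,1}$ is Chow-finite.
\end{proposition}

\begin{proof}
The previous proof can be pulled back to $\cM_{g,1}$. So it suffices to check that the universal curve is Chow-finite over each Chow-finite stack used there.

\emph{Double covers.} A pointed double cover amounts to a point $t$ of the base, a line bundle $L$, a vector $y\in L_t$, and a section $s$ of $L^2$ with $s(t)=y^2$. Such sections form an affine bundle. This handles $\cH_{2,g}$ and, with $\cP_{1,g-1}$ from Lemma~\ref{lem:small}, the bielliptic curves.

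\emph{Covers of degree $3,4,5$.} We work over a splitting stratum. A point of the curve gives a point $t\in\PP^1$ and a line $\xi\subset E_t^\vee$. For $d=5$ it also gives a plane $\Pi\subset F_t$, because the alternating matrix defining a smooth curve has rank exactly two along it.

The stabilizer of $t$ acts on $E_t$ and $F_t$ through a product of parabolic subgroups. So there are finitely many orbits of triples $(t,\xi,\Pi)$, and their stabilizers are elementary. Over each orbit, the condition is that the section vanish at $\xi$, or take its value there in $\bigwedge^2\Pi$. This is a linear condition.

\emph{The stacks $\cV$.} By \eqref{eq:normal} and $H^1(\cO_{\widetilde S})=0$, the system $|C|$ on $\widetilde S$ is base point free. So, before removing the scalars, the universal curve is open in a projective bundle over an open substack of the universal $\widetilde S$. The latter is the union of $S\smallsetminus Z$ and a $\PP^1$-bundle over $Z_{\rm red}$, and Lemma~\ref{lem:hilb} applies. For smooth curves of bidegree $(4,4)$, the universal $S$ is the classifying stack of an elementary group.

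\emph{Curves in homogeneous varieties.} These are the canonical complete intersections, $\cN$, $\cT_7$, $\cT_9$ and $\cM_g^\circ$. Marking a point of the ambient variety replaces the group by a stabilizer. Its Levi factor is elementary, or $(\GL_2\times\GL_4)/\mu_2$, or an extension of a split torus by $\SL_5$ or $\SL_3$; so it is Chow-finite. Vanishing of the equations at the point is a linear condition of constant rank. For $\cT_9$ we first choose the line in the fiber of $\cA$ that $\phi$ is to annihilate.

\emph{Curves on the del Pezzo surface.} Here $p=5$, and the universal curve is open in a projective bundle over $[S/S_5]$, where $S=\overline\cM_{0,5}$. A boundary line has stabilizer of order $12$, so it is an envelope of the boundary. The interior $[\cM_{0,5}/S_5]$ comes from the stack of five distinct points in $\PP(V)=\PP^1$ by removing the scalars, using $\det H^0(\cO_Z(1))$ and $\det V$. We conclude by Lemma~\ref{lem:hilb}.
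\end{proof}

\subsection{Final results}

\begin{theorem}\label{thm:main}
Let $2\le g\le9$, let $\cM$ be $\cM_g$ or $\cM_{g,1}$, and let $k$ be a field of characteristic zero. Then $\CH^*(\cM_k)$ is a finitely generated $\ZZ[\lambda_1,\dots,\lambda_g]$-module. If $k\supseteq\overline\QQ$, then $\CH^*(\cM_{\overline\QQ})\simeq\CH^*(\cM_k)$, and
\[\CH_*(\cM_k)\otimes\CH_*(\cY)\longrightarrow\CH_*(\cM_k\times_k\cY)\]
is surjective for every quotient stack $\cY$ of finite type over $k$.
\end{theorem}

\begin{proof}
Propositions~\ref{prop:Mg} and~\ref{prop:Mg1} hold for all five rings $\Lambda$, so each $\CH^i(\cM_k)$ is a finitely generated group. Automorphisms of a curve act faithfully on its differentials, so the frame bundle of the Hodge bundle is an algebraic space. Its Chow ring is $\CH^*(\cM_k)/(\lambda_1,\dots,\lambda_g)$, and it vanishes in large degrees. The first assertion follows from the graded Nakayama lemma.

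The map $\CH^*(\cM_{\overline\QQ})\to\CH^*(\cM_k)$ is injective by specialization. For surjectivity we may assume that $k$ is the function field of a smooth variety $B$ over $\overline\QQ$. Let $k_n$ be the function field of $B^n$, and set $k_\infty=\bigcup k_n$. The group $\CH^i(\cM_{k_\infty})$ is finitely generated, so all of it comes from one $k_n$.

Take $z\in\CH^i(\cM_k)$ and pull it back through the factor $n+1$. Over some $k_N$ it becomes equal to a class defined over $k_n$. This equality spreads out over a dense open subset of $B^N$. We restrict it to a general slice on which all coordinates but the $(n+1)$-st are constant, and find that $z$ is defined over $\overline\QQ$.

For the last assertion we may assume that $\cY$ is an integral algebraic space. The restriction of a class to the generic fiber of $\cM_k\times_k\cY\to\cY$ comes from $\cM_k$. After subtracting a product, the class is supported over a proper closed subspace of $\cY$, and we conclude by noetherian induction.
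\end{proof}

\begin{corollary}\label{cor:taut}
Let $2\le g\le9$. Over any field of characteristic zero, the polynomials in the kappa classes have finite index in $\CH^i(\cM_g)$ for every $i$, and $\CH^i(\cM_g)$ is finite for $i\ge g-1$. The torsion of $\CH^*(\cM_g)$ is killed by a single positive integer.
\end{corollary}

\begin{proof}
Rational Chow groups inject into those over the algebraic closure. There the ring is generated by the kappa classes \cite{CL}, and it vanishes in degrees at least $g-1$ by Looijenga's theorem \cite{Loo}. The first two statements now follow from finite generation. The last holds because the torsion is an ideal in a noetherian ring.
\end{proof}

\end{document}
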